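\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{claim}[thrm]{Claim}
\numberwithin{equation}{section}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\covm}{\mathrm{cov}(\mathcal M)}
\newcommand{\B}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\V}{\mathbf V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\fs}{FS}
\DeclareMathOperator{\fu}{FU}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spl}{sp}

\begin{document}

\title[Strongly summable versus union ultrafilters]{Strongly summable ultrafilters without union ultrafilters}
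\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove it consistent with $\zfc$ that the Boolean group carries a nonprincipal strongly summable ultrafilter while there are no union ultrafilters, and hence no nonprincipal strongly summable ultrafilters on $\mathbb N$. Thus the existence of strongly summable ultrafilters depends on the group. Combined with a theorem of Fern\'andez Bret\'on, this determines all possibilities for the class of abelian groups that carry such an ultrafilter: it is empty, or consists of all infinite abelian groups, or consists of those with infinitely many elements of order $2$, and each of the three alternatives is consistent.
\end{abstract}
\maketitle

\section{Introduction}

Strongly summable ultrafilters are the ultrafilters that contain a witness for every instance of Hindman's finite sums theorem. They first appeared, still unnamed, in a construction of Hindman under $\ch$ \cite{hindman}, and they have become the standard examples of idempotents with rigid algebraic behaviour. Their existence cannot be proved in $\zfc$. This paper determines how their existence depends on the underlying abelian group.

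For an abelian group $H$, we write $\beta H$ for the space of ultrafilters on $H$. A statement holds for \emph{$p$-most} $x$ if the set of $x$ satisfying it belongs to $p$. By definition, $A\in p+q$ if for $p$-most $x$, for $q$-most $y$, we have $x+y\in A$. This makes $\beta H$ a compact semigroup in which the maps $p\mapsto p+q$ are continuous. By the Ellis--Numakura lemma, every nonempty compact Hausdorff semigroup with this continuity property has an idempotent. The Rudin--Keisler image of $p$ under $f$ is written $f(p)$; if $f$ is a homomorphism, then $p\mapsto f(p)$ is a continuous homomorphism. See \cite{hindmanstrauss} for these facts. A function into $\omega$ is \emph{unbounded modulo $p$} if it is not constant on any member of $p$.

The Boolean group is $\B=[\omega]^{<\omega}$, with symmetric difference written as $+$. We regard it as a vector space over $\mathbb F_2$, and $\B_n$ is the subspace consisting of the subsets of $n=\{0,\dots,n-1\}$. We identify $x\in\B$ with the number $\sum_{i\in x}2^i$ when we need to order $\B$ or to view a filter on $\B$ as a filter on $\omega$. So $x<y$ if and only if $\max(x+y)\in y$. A \emph{ring} is a subspace of $\B$ closed under intersections.

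A filter $\cG$ on $\omega$ containing the cofinite sets is a \emph{P-filter} if any countably many of its members have a pseudointersection in $\cG$. It is \emph{rapid} if for each $f\in\omega^\omega$ there is $G\in\cG$ with $|G\cap f(n)|\leq n$ for all $n$. Our references for proper forcing are \cite{abraham,shelah}.

\begin{definition}
\leavevmode
\begin{enumerate}[(i)]
\item An ultrafilter on an abelian group is \textbf{strongly summable} if it has a base of sets of the form $\fs(\vec x)=\{\sum_{n\in a}x_n\mid\varnothing\neq a\in[\omega]^{<\omega}\}$.
\item A \textbf{union ultrafilter} is an ultrafilter on $\B$ with a base of sets of the form $\fu(Y)=\{\bigcup a\mid\varnothing\neq a\in[Y]^{<\omega}\}$, where $Y$ is an infinite family of pairwise disjoint nonempty finite sets.
\end{enumerate}
\end{definition}

Union ultrafilters were introduced by Blass \cite{blass}. Blass and Hindman \cite{blasshindman} proved that they are essentially the same as strongly summable ultrafilters on $\mathbb N$, and that they yield P-points. Hindman, Protasov and Strauss \cite{hps} obtained a P-point from a nonprincipal strongly summable ultrafilter on any abelian group, so there are no such ultrafilters in Shelah's model without P-points \cite[Ch.~VI]{shelah}. In the other direction, union ultrafilters exist if $\covm=\mathfrak c$ \cite{eisworth}, and also in several models of $\covm<\mathfrak c$ \cite{fbcovm,fbhrusak}. One union ultrafilter gives a nonprincipal strongly summable ultrafilter on every infinite abelian group. Fern\'andez Bret\'on came very close to a converse.

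\begin{thrm}[\cite{fb}, Cor. 3.2]\label{fbtheorem}
A nonprincipal strongly summable ultrafilter on an abelian group either contains the set of elements of order $2$, or is additively isomorphic to a union ultrafilter.
\end{thrm}

He also showed, assuming $\covm=\mathfrak c$, that some strongly summable ultrafilter on $\B$ is not additively isomorphic to a union ultrafilter \cite[Th. 4.11]{fb}. That hypothesis, however, produces union ultrafilters as well. So it remained possible that the existence of a nonprincipal strongly summable ultrafilter is one and the same statement for all infinite abelian groups. The Boolean case is also the one that matters in topological algebra, since strongly summable ultrafilters on $\B$ give Malykhin's maximal, hence extremally disconnected, nondiscrete group topologies \cite{malykhin}.

We prove that the Boolean statement is strictly weaker: \emph{it is consistent that $\B$ carries a nonprincipal strongly summable ultrafilter and that there are no union ultrafilters} (Theorem~\ref{main}). This completes the classification of the existence statements for abelian groups (Corollary~\ref{trichotomy}).

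The closest earlier independence result is due to Raghavan and Stepr\=ans \cite{rs}. They destroy all \emph{stable ordered} union ultrafilters while preserving selective ultrafilters. From them we take the idea of destroying a union ultrafilter permanently by a generic colouring which remains free on modifications of typical sets in their first few coordinates. Like them, we follow the iteration scheme of Shelah \cite[Ch.~VI]{shelah}. Here all union ultrafilters have to be destroyed, and the surviving ultrafilter must itself witness Hindman's theorem.

Section 2 attaches a rapid P-filter $\cG_u$ to each union ultrafilter $u$. Section 3 constructs, under $\ch$, a strongly summable ultrafilter $p_1$ on $\B$ together with ultrafilters $p_d$ on the $d$-dimensional subspaces of $\B$. Section 4 shows that no Rudin--Keisler image of any $p_d$ extends any $\cG_u$; in particular, no union ultrafilter is an image of $p_1$. The underlying reason is that $N$ vectors span at most $2^N$ vectors, whereas $N$ sets can generate a ring with $2^{2^N-1}$ elements. Section 5 deduces that a tree forcing built from $\cG_u$ destroys $u$ and preserves every $p_d$. Section 6 iterates these forcings.

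\section{The filter associated with a union ultrafilter}

Fix a union ultrafilter $u$. A \textbf{$u$-family} is an infinite pairwise disjoint $Y\subseteq\B\setminus\{0\}$ with $\fu(Y)\in u$. For such a $Y$, the set $\langle Y\rangle=\fu(Y)\cup\{0\}$ is a ring, and we put
\[
\kappa_Y(z)=\min\{n\mid z\in\langle Y\rangle+\B_n\}.
\]
The function $\min$ is neither constant nor finite-to-one on any $\fu(Y)$, and so the same holds on every member of $u$.

Our first tool says that $u$ is stable. Since stability of arbitrary union ultrafilters is listed as open in \cite{fbhrusak}, we give a full proof. It is a parity argument in the tradition of \cite{blasshindman,krautzberger}, suggested by Zelenyuk's theorem that increasing chains of idempotents in $\beta\mathbb Z$ are finite \cite{zelenyuk}.

\begin{lem}\label{stable}
Given $u$-families $Y_n$ $(n<\omega)$, there is a $u$-family $Y$ such that $Y\setminus\fu(Y_n)$ is finite for every $n$. Consequently there are numbers $m_n$ with $\kappa_{Y_n}\leq\max\{\kappa_Y,m_n\}$.
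\end{lem}

\begin{proof}
Choose $u$-families $X_k$ with $\fu(X_{k+1})\subseteq\fu(X_k)\subseteq\fu(Y_k)$ and $\min x>k$ for all $x\in X_k$. Let $x\in\B$ be nonempty. Call $i\in x$ a \emph{$k$-bad point of $x$} if no $y\in X_k$ satisfies $i\in y\subseteq x$. Such a point is $k'$-bad for all $k'\geq k$. Let $\delta(x)$ be the least $k$ with $x\notin\fu(X_k)$. Then $x$ has a $k$-bad point if and only if $k\geq\delta(x)$.

For $\delta(x)\leq k<\max x$, let $g_x(k)$ be the larger of the last $k$-bad point of $x$ and the first point of $x$ above $k$. The function $g_x$ is nondecreasing and $k<g_x(k)\leq\max x$. For $k\geq\delta(x)$, let $J_x(k)$ be the number of applications of $g_x$ needed to get from $k$ to $\max x$, with $J_x(k)=0$ if $k\geq\max x$. Then $J_x$ is nonincreasing. Put $J(x)=J_x(\delta(x))$.

Say that $x'$ is \emph{far above} $x$ if $\max x<\min x'$ and no member of any $X_k$ meets both. This holds whenever $\min x'$ is large enough. In that case the $k$-bad points of $x+x'$ are those of $x$ together with those of $x'$, and therefore
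\begin{align}
J_{x+x'}(k)&=J_{x'}(k)&&\text{if }k\geq\delta(x'),\label{jump1}\\
g_{x+x'}(k)&\in x&&\text{if }\delta(x)\leq k<\min\{\delta(x'),\min x\}.\label{jump2}
\end{align}

Take a $u$-family $X$ such that $J$ has constant parity on $\fu(X)$. Let $M$ be the set of those $n$ for which there are $x\in\fu(X)$ with $\delta(x)=n$ and $\min x$ arbitrarily large. If $M$ is finite, take $k$ above $M$; then any $u$-family $Y$ with $\fu(Y)\subseteq\fu(X)\cap\fu(X_k)$ is as required.

Suppose that $M$ is infinite. Pick $n_0<n_1$ in $M$, then $x_0\in\fu(X)$ with $\delta(x_0)=n_0$ and $\min x_0>n_1$, and then $n_2\in M$ above $\max x_0$. Finally pick $x_1,x_2\in\fu(X)$ with $\delta(x_1)=n_1$, $\delta(x_2)=n_2$ and $\min x_1>n_2$, such that $x_2$ is far above $x_1$ and $w=x_1+x_2$ is far above $x_0$. For $n_1\leq k<n_2$ we have $g_w(k)\in x_1$ by \eqref{jump2}, so $n_2<g_w(k)<g_{x_2}(n_2)$. By \eqref{jump1} and monotonicity,
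\[
J_w(k)=1+J_{x_2}(g_w(k))\in\{J(x_2),J(x_2)+1\}.
\]
Now $J_w(n_1)=J(w)$ has the parity of $J(x_2)$, so it equals $J(x_2)$. As $J_w$ is nonincreasing, $J_w(k)=J(x_2)$ whenever $n_1\leq k<n_2$. By \eqref{jump2}, the number $k=g_{x_0+w}(n_0)$ belongs to $x_0$, so it lies in this range. Thus $J(x_0+w)=1+J_w(k)=1+J(x_2)$, contradicting the choice of $X$.
\end{proof}

\begin{lem}\label{translate}
Let $q$ be a nonprincipal ultrafilter on $\B$ such that, for every $u$-family $Y$, the function $\kappa_Y$ is constant on some member of $q$. Then $q=z+u$ for some $z\in\B$.
\end{lem}

\begin{proof}
Let $Z$ be the set of those $i$ that belong to $q$-most $x$. Given a $u$-family $Y$, fix $n$ with $\langle Y\rangle+\B_n\in q$. Then $Z\setminus\bigcup Y\subseteq n$, and each $y\in Y$ disjoint from $n$ is either contained in $Z$ or disjoint from $Z$.

We show that $Z$ is finite. Take a $u$-family $X$ such that either all or none of its members are subsets of $Z$. In the second case $Z$ is finite by the previous paragraph. In the first case we use \cite[Th. 4]{krautzberger}, which says that for every $u$-family $X$ there is a $u$-family $Y$ with $\bigcup X\setminus\bigcup Y$ infinite. This contradicts the finiteness of $Z\setminus\bigcup Y$.

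So $Z\in\B$, and for each $m$ the ultrafilter $Z+q$ concentrates on sets disjoint from $m$. For each $u$-family $Y$ it also contains some $\langle Y\rangle+\B_n$. A member of the latter set with sufficiently large minimum belongs to $\langle Y\rangle$. Hence $Z+q=u$.
\end{proof}

\begin{definition}
A \textbf{gauge} is a function $k\in\omega^\omega$ that tends to infinity and satisfies $k(l)\leq l$. For a $u$-family $Y$ and a gauge $k$, let
\[
G(Y,k)=\{z\neq0\mid\kappa_Y(z)\leq k(\max z)\}=\{s+t\mid s\in\fu(Y),\ t\subseteq k(\max s)\}.
\]
These sets form a base for a filter on $\B$, which we denote by $\cG_u$.
\end{definition}

In the last expression $\max(s+t)=\max s$. It follows that $\cG_u$ contains the cofinite sets. Clearly $\cG_u\subseteq u$.

\begin{lem}\label{rapid}
$\cG_u$ is a rapid P-filter. If $q\supseteq\cG_u$ is an ultrafilter, then no $\kappa_Y$ is finite-to-one on a member of $q$.
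\end{lem}

\begin{proof}
Given sets $G(Y_n,k_n)$, take $Y$ from Lemma~\ref{stable} and a gauge $k$ that is eventually below each $k_n$. Then $G(Y,k)\setminus G(Y_n,k_n)$ is finite for all $n$.

Given an increasing $f$, choose $0=a_0<a_1<\cdots$ with $a_{n+1}\geq f(4^{a_n})$. Every $\fu$-set has a member meeting at least three of the intervals $[a_n,a_{n+1})$, so there is a $u$-family $Y$ all of whose members do. Each member of $Y$ contained in $a_{n+1}$ meets $a_{n-1}$, so there are at most $a_{n-1}$ of them. Let $k$ be $0$ below $a_1$ and $a_{n-1}$ on $[a_n,a_{n+1})$. Then $|G(Y,k)\cap\B_{a_{n+1}}|\leq4^{a_{n-1}}$. Hence $|G(Y,k)\cap\B_{f(m)}|\leq m$ whenever $4^{a_{n-1}}\leq m<4^{a_n}$, and rapidity follows.

Finally, if $\kappa_Y$ is finite-to-one on $A$, some gauge $k$ satisfies $k(\max z)<\kappa_Y(z)$ for all but finitely many $z\in A$. Then $A\cap G(Y,k)$ is finite, so $A\notin q$.
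\end{proof}

The next property is the one that will let us destroy $u$.

\begin{lem}\label{room}
Let $G\in\cG_u$, and let $\langle I_n\mid n<\omega\rangle$ be a partition of $\omega$ into consecutive finite intervals. There are $G'\subseteq G$ in $\cG_u$ and $A\in u$ with the following property. For every $s\in A$ there is $n$ such that $I_n\subseteq\max s$, and $s+t\in G\setminus G'$ for all nonempty $t\subseteq I_n$.
\end{lem}

\begin{proof}
We may assume $G=G(Y,k)$. Let $M$ be the set of even numbers or the set of odd numbers, chosen so that $\max s\notin\bigcup_{n\in M}I_n$ for $u$-most $s$. For large $l$, let $I(l)$ be the last interval $I_n\subseteq k(l)$ with $n\in M$, and let $k'(l)=\min I(l)$. Put $k'(l)=0$ for the remaining $l$. Take a $u$-family $Y'$ with $\fu(Y')\subseteq\fu(Y)$ such that, for all $s\in\fu(Y')$, $I(\max s)$ is defined and $\max s\notin\bigcup_{n\in M}I_n$. Let $A=\fu(Y')$ and $G'=G(Y',k')$.

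Let $s\in A$, $l=\max s$ and $0\neq t\subseteq I(l)$. Then $s+t\in G$. If $s+t\in G'$, then $s+t=s'+t'$ with $s'\in A$ and $t'\subseteq k'(l)$. But then $s+s'=t+t'$ is a member of $\fu(Y')$ whose maximum lies in $I(l)$, which is impossible.
\end{proof}

\section{Ramsey towers on the Boolean group}

A linear map $L:\B_d\to\B$ is \textbf{monotone} if $x\leq y$ implies $L(x)\leq L(y)$. Let $E_d$ be the set of injective monotone maps on $\B_d$, and $E(d,e)$ the set of those whose range lies in $\B_e$. We identify $E_1$ with $\B\setminus\{0\}$. The support $\supp L$ is the union of the range of $L$, and $L\prec L'$ means that $\supp L$ lies entirely below $\supp L'$. For $e\leq d$, let $\pi^d_e:\B_d\to\B_e$ be the monotone map that deletes the lowest $d-e$ binary digits and shifts the others down. We shall use three elementary facts.

\begin{enumerate}[(F1)]
\item Each $d$-dimensional subspace of $\B$ is the range of exactly one member of $E_d$. This map sends $\{0\},\dots,\{d-1\}$ to the basis $w_0,\dots,w_{d-1}$ that has increasing maxima and satisfies $\max w_i\notin w_j$ for $j\neq i$. For $U\in E_e$, the monotone maps into the range of $U$ are the maps $U\varphi$ with $\varphi$ monotone into $\B_e$.
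\item The kernel of a monotone map is an initial segment. So a monotone map of rank $e$ on $\B_d$ has the form $L\pi^d_e$ with $L\in E_e$.
\item If $L\prec L'$ are monotone maps on $\B_d$, then $L+L'$ is monotone, and it is injective if $L$ is.
\end{enumerate}

Ultrafilters on $E_d$ are added in $\beta(\mathrm{Hom}(\B_d,\B))$. For a linear $\varphi:\B_e\to\B_d$, we write $q\varphi$ for the image of $q$ under the homomorphism $L\mapsto L\varphi$. Call $q$ \textbf{remote} if $\min\supp$ is unbounded modulo $q$. Given ultrafilters $q_d$ on $E_d$ for $d\geq1$, we abbreviate $q_e\pi^d_e$ as $q_d^e$, and let $q_d^0$ be the principal ultrafilter at the zero map.

\begin{definition}
A \textbf{system} is a sequence of remote ultrafilters $q_d$ on $E_d$ $(d\geq1)$ such that
\begin{enumerate}[(S1)]
\item $q_d\varphi=q_e$ for all $\varphi\in E(e,d)$;
\item $q_d+q_d^e=q_d$ for all $e\leq d$.
\end{enumerate}
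\end{definition}

By (F2), condition (S1) implies that $q_m\varphi=q_d^e$ for every monotone $\varphi:\B_d\to\B_m$ of rank $e$. Condition (S2) implies that $q_d^e+q_d^{e'}=q_d^e$ for $e'\leq e$. Coherent chains of idempotents of this general kind go back to \cite{gowers,chs,lupini}. We will apply the following existence lemma three times.

\begin{lem}\label{systems}
For $d\geq1$, let $\Sigma_d$ be a nonempty closed set of remote ultrafilters on $E_d$. Suppose that $q\varphi\in\Sigma_e$ and $q+r\pi^d_e\in\Sigma_d$ whenever $e\leq d$, $q\in\Sigma_d$, $r\in\Sigma_e$ and $\varphi\in E(e,d)$. Then there is a system with $q_d\in\Sigma_d$ for all $d$.
\end{lem}

\begin{proof}
The set $\Gamma$ of sequences in $\prod_d\Sigma_d$ satisfying (S1) is compact and closed under addition. To see that it is nonempty we use the Graham--Leeb--Rothschild theorem \cite{glr}: given $e\leq m$ and a finite number of colours, if $n$ is large enough then for every colouring of the $e$-dimensional subspaces of $\mathbb F_2^n$ there is an $m$-dimensional subspace all of whose $e$-dimensional subspaces have one colour.

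Fix $m$ and finite partitions of $E_1,\dots,E_m$. Take $n$ large and $r\in\Sigma_n$, and colour each $\varphi\in E(e,n)$, for $e\leq m$, by the cell that belongs to $r\varphi$. By (F1) and $m$ applications of the theorem, there is $\psi\in E(m,n)$ such that the colour of $\psi\varphi$, for $\varphi\in E(e,m)$, depends only on $e$. The ultrafilters $r(\psi\res\B_e)\in\Sigma_e$ then satisfy (S1) up to dimension $m$, as far as the given partitions can tell. By compactness, $\Gamma\neq\varnothing$.

Any idempotent of $\Gamma$ satisfies (S2) for $d=1$. Suppose that the idempotent $\vec q\in\Gamma$ satisfies (S2) for $d\leq n$. It suffices to find an idempotent of $\Gamma$ with the same first $n$ terms that satisfies (S2) for $d=n+1$, since repeating this step fixes the terms of a system one at a time. Put
\[
r_d=q_d^d+q_d^{d-1}+\cdots+q_d^0\in\Sigma_d.
\]
For $\varphi\in E(d',d)$ we have $q_d^e\varphi=q_{d'}^{e'}$, where $e'$ is the rank of $\pi^d_e\varphi$. As $e$ descends from $d$ to $0$, this rank descends from $d'$ to $0$ in steps of at most one. Each $q_{d'}^{e'}$ is idempotent, so $r_d\varphi=r_{d'}$. Thus $\vec r\in\Gamma$. Moreover $r_d=q_d$ for $d\leq n$, and $r_{n+1}=q_{n+1}+q_{n+1}^n$. Hence $\vec r$ belongs to the closed subsemigroup
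\[
\{\vec s\in\Gamma\mid s_e=q_e\text{ and }s_{n+1}+q_{n+1}^e=s_{n+1}\text{ for }1\leq e\leq n\}.
\]
Any idempotent of this semigroup is as required.
\end{proof}

\begin{definition}
A \textbf{block sequence} is a finite or infinite sequence $W$ of members $W_0\prec W_1\prec\cdots$ of $\bigcup_{e\geq1}E_e$. Fix $d\geq1$.
\begin{enumerate}[(i)]
\item A \textbf{letter} in block $j$ is a nonzero monotone map from $\B_d$ into the range of $W_j$. A \textbf{word} is a nonempty finite sum of letters from distinct blocks, read in increasing order.
\item $[W]_d$ is the set of words whose first letter is injective. $[W]^2_d$ is the set of words that begin with two injective letters.
\item $W/n$ is obtained by discarding the first $n$ blocks. The remaining blocks keep their indices.
\end{enumerate}
\end{definition}

By (F3), $[W]_d\subseteq E_d$. The following closure properties are immediate, and they also hold with $[W]^2$ in place of $[W]$:
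\begin{equation}\label{closure}
\begin{aligned}
&L\varphi\in[W]_e&&\text{if }L\in[W]_d\text{ and }\varphi\in E(e,d),\\
&L+L'\pi^d_e\in[W]_d&&\text{if }L\in[W]_d\text{ and }L'\in[W]_e\text{ uses only later blocks.}
\end{aligned}
\end{equation}
Here is the Galvin--Glazer argument for systems.

\begin{lem}\label{star}
Let $\vec q$ be a system and $\cA\in q_d$. There is $\cA^\star\subseteq\cA$ with the following property. If $F$ is a finite, possibly empty, block sequence with $[F]_d\subseteq\cA^\star$, and $m\geq1$, then for $q_m$-most $U$ the sequence $F^\frown U$ is a block sequence with $[F^\frown U]_d\subseteq\cA^\star$.
\end{lem}

\begin{proof}
The semigroup $R$ generated by $q_d^0,\dots,q_d^d$ is finite, because each of its elements can be written as a sum with strictly increasing superscripts. Let $\cA^\star$ be the set of those $t\in\cA$ such that $\cA\in t+r$ for all $r\in R$. Since $q_d+r=q_d$ for $r\in R$, we have $\cA^\star\in q_d$. If $t\in\cA^\star$ and $e\leq d$, then $\cA\in t+q_d^e+r$ for all $r\in R$, so $t+g\in\cA^\star$ for $q_d^e$-most $g$.

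The new members of $[F^\frown U]_d$ have the form $U\varphi$ with $\varphi\in E(d,m)$, or $t+U\varphi$ with $t\in[F]_d$ and $\varphi$ monotone. There are finitely many choices for $t$ and $\varphi$. Each gives a member of $\cA^\star$ for $q_m$-most $U$, because $q_m\varphi=q_d^e$ where $e$ is the rank of $\varphi$.
\end{proof}

From now on, infinite block sequences are required to satisfy $W_j\in E_{j+1}$. Let $\nu_j=\nu_j(W)$ be the least $n$ such that $W_0,\dots,W_{j-1}$ are supported in $n$; note that $\nu_j\geq j$. For an increasing $f$, say that $W$ is \textbf{$f$-spread} if $\min\supp W_j\geq f(\nu_j)$ for all large $j$. Write $W'\leq^*W$ if, for all large $j$, we have $W'_j\in[W]^2_{j+1}$ and the blocks of $W$ used by $W'_j$ precede those used by $W'_{j+1}$.

If $W'\leq^*W$, then by (F1) there is for each $n$ an $n'$ such that $[W'/n']_d\subseteq[W/n]^2_d$ for all $d$. It follows that $\leq^*$ is transitive. Also, if $W$ is $f$-spread and $W'\leq^*W$, then $W'$ is $f$-spread.

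\begin{definition}
A \textbf{Ramsey tower} is a sequence $\langle W^\alpha\mid\alpha<\omega_1\rangle$ of infinite block sequences such that
\begin{enumerate}[(T1)]
\item $W^\beta\leq^*W^\alpha$ whenever $\alpha<\beta$;
\item for each $d$, every subset of $E_d$ contains or is disjoint from some $[W^\alpha/n]_d$;
\item for each increasing $f$, some $W^\alpha$ is $f$-spread.
\end{enumerate}
The sequences $W^\alpha/n$ are the \textbf{tails} of the tower. We denote by $p_d$ the filter generated by the sets $[W^\alpha/n]_d$.
\end{definition}

By (T2) and \eqref{closure}, the $p_d$ form a system. By (T1), $[W]^2_d\in p_d$ for every tail $W$. The set $[W]_1$ is an infinite-dimensional subspace of $\B$ with $0$ removed, so it is the $\fs$-set of a basis. Hence \emph{$p_1$ is a nonprincipal strongly summable ultrafilter on $\B$.}

\begin{thrm}\label{towerexists}
If $\ch$ holds, there is a Ramsey tower.
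\end{thrm}

\begin{proof}
Enumerate in type $\omega_1$ the triples $(d,\cA,f)$ with $\cA\subseteq E_d$ and $f$ increasing, and start with any $W^0$. At a successor stage we are given $W^\alpha$ and a triple $(d,\cA,f)$. Let $\Sigma_e$ consist of the ultrafilters containing $[W^\alpha/n]^2_e$ for all $n$. By \eqref{closure} and Lemma~\ref{systems}, there is a system with $q_e\in\Sigma_e$. Passing to the complement if necessary, assume $\cA\in q_d$. Using Lemma~\ref{star}, choose the blocks of $W^{\alpha+1}$ one at a time, so that $[W^{\alpha+1}]_d\subseteq\cA^\star$, $W^{\alpha+1}\leq^*W^\alpha$, and $W^{\alpha+1}$ is $f$-spread. At step $j$, $q_{j+1}$-most choices work.

At a limit $\alpha=\sup_i\alpha_i$, choose $W_j^\alpha\in\bigcap_{i\leq j}[W^{\alpha_i}]^2_{j+1}$. Choose it beyond all blocks of $W^{\alpha_0},\dots,W^{\alpha_j}$ whose supports meet those of the earlier choices. This is possible by (T1) below $\alpha$, and it gives $W^\alpha\leq^*W^{\alpha_i}$ for all $i$.
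\end{proof}

\begin{lem}\label{diagonal}
Fix a Ramsey tower and sets $\cU_{n,d}\in p_d$ $(n<\omega,\ d\geq1)$. For all sufficiently large $\beta<\omega_1$, the sequence $W=W^\beta$ satisfies the following for all sufficiently large $j$:
\[
[W/j]_d\subseteq\cU_{\nu_j,d}\qquad\text{for every }d\leq j+1.
\]
\end{lem}

\begin{proof}
By (T1), there are one ordinal $\alpha<\omega_1$ and a function $h$ such that, for all $n$ and $d$,
\begin{equation}\label{cover}
\{L\in[W^\alpha]_d\mid\min\supp L\geq h(n,d)\}\subseteq\cU_{n,d}.
\end{equation}
Take an increasing $f$ with $f(n)\geq h(n,d)$ for $d\leq n+1$. All large $\beta$ are such that $\beta>\alpha$ and $W^\beta$ is $f$-spread, and each such $\beta$ works.
\end{proof}

Only finitely many maps on $\B_d$ are supported in a given $n$. So Lemma~\ref{diagonal} provides a tail in which the words from block $j$ onwards are typical, in any prescribed sense, with respect to all the words from earlier blocks.

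\section{No union ultrafilter lies below a Ramsey tower}

This section proves the following theorem of $\zfc$.

\begin{thrm}\label{orthogonal}
Let $\langle p_d\mid d\geq1\rangle$ come from a Ramsey tower, and let $u$ be a union ultrafilter. Then there are no $d$ and $b:E_d\to\B$ with $b(p_d)\supseteq\cG_u$.
\end{thrm}

\begin{proof}
Suppose otherwise, and let $d$ be least such that some $b:E_d\to\B$ has $b(p_d)\supseteq\cG_u$. Call every such $b$ a \emph{reduction}. In this proof ``most $t$'' means $p_d$-most $t$. Recall that $b(t+q)$ is the image of $q$ under $g\mapsto b(t+g)$.

Say that $b$ \emph{ignores rank $e$} if, for most $t$ and then $p_d^e$-most $g$, we have $b(t+g)=b(t)$. In that case Lemma~\ref{diagonal} and (F2) give a tail $W$ such that $b(t+g)=b(t)$ for every $t\in[W]_d$ and every letter $g$ of rank $e$ in a later block. Finitely many requirements of this kind can be met by a single tail.

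\begin{claim}\label{ignore}
Let $b$ be a reduction and $m\leq d$. If $b(t+p_d^m)$ is principal for most $t$, then there is $b'$ with $b'(p_d)=b(p_d)$ that ignores all ranks $e\leq m$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $b'(t)$ be the point at which $b(t+p_d^m)$ concentrates, when there is one. Then $b'(p_d)=b(p_d+p_d^m)=b(p_d)$. Let $e\leq m$. For most $t_0$, $p_d^m$-most $g_0$, $p_d^e$-most $g$ and $p_d^m$-most $g_1$, in this order,
\[
b'(t_0+g_0+g)=b(t_0+g_0+g+g_1)=b'(t_0).
\]
The first equality holds because $p_d+p_d^m+p_d^e=p_d$, and the second because $p_d^m+p_d^e+p_d^m=p_d^m$. Taking $e=0$ also gives $b'(t_0+g_0)=b'(t_0)$. Since $p_d+p_d^m=p_d$, the claim follows.
\end{proof}

\begin{claim}\label{nonprincipal}
If $b$ is a reduction, then $b(t+p_d)$ is nonprincipal for most $t$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise we may assume that $b$ ignores all ranks. On a suitable tail $W$, the value of $b$ at a word of $[W]_d$ is then its value at the first letter. Put $q=b(p_d)$. If $\xi:\B\to\omega$ is unbounded modulo $q$, we can also arrange that $\xi(b(A))\geq j$ for every injective letter $A$ in block $j$. Each block has finitely many letters, so $\xi$ is finite-to-one on $b[[W]_d]\in q$.

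Thus every function is constant or finite-to-one on a member of $q$. By Lemmas~\ref{rapid} and~\ref{translate}, $q=z+u$ for some $z$. But then $x\mapsto\min(z+x)$ is neither constant nor finite-to-one on any member of $q$.
\end{proof}

Call a reduction \emph{normal} if it ignores all ranks below $d$.

\begin{claim}\label{normal}
For every reduction $b$ there is a normal reduction $b'$ with $b'(p_d)=b(p_d)$.
\end{claim}

\begin{proof}[Proof of Claim]
By Claim~\ref{ignore}, it suffices to show that $q_t=b(t+p_d^{d-1})$ is principal for most $t$. This is trivial if $d=1$. If $d>1$, then $q_t$ is an image of $p_{d-1}$, so by minimality of $d$ there is $G_t\in\cG_u\setminus q_t$. Let $G\in\cG_u$ be a pseudointersection of the $G_t$. Then $G$ belongs to no nonprincipal $q_t$. However $G\in b(p_d)=b(p_d+p_d^{d-1})$, so $G\in q_t$ for most $t$.
\end{proof}

\begin{claim}\label{finitetoone}
Let $b$ be a normal reduction and $\xi:\B\to\omega$. If $\xi$ is unbounded modulo $b(t+p_d)$ for most $t$, then $\xi$ is finite-to-one on a member of $b(p_d)$.
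\end{claim}

\begin{proof}[Proof of Claim]
Take a tail $W$ with the following property, for every $t\in[W]_d$ and every letter $g$ in a later block $j$: if $g$ is not injective then $b(t+g)=b(t)$, and if $g$ is injective then $\xi(b(t+g))\geq j$. Let $L\in[W]^2_d$ have its last injective letter $A$ in block $j$, and let $t\in[W]_d$ be the part of $L$ before $A$. Then $b(L)=b(t+A)$ and $\xi(b(L))\geq j$. For each $j$ there are finitely many possibilities for $t+A$. So $\xi$ is finite-to-one on $b[[W]^2_d]$.
\end{proof}

\begin{claim}\label{limit}
There are functions $b,\lambda:E_d\to\B$ with $b(p_d)=\lambda(p_d)=u$, such that $b(t+p_d)=\lambda(t)+u$ for most $t$.
\end{claim}

\begin{proof}[Proof of Claim]
First let $b$ be any normal reduction. We show that for most $t$ there is $\lambda(t)\in\B$ with $b(t+p_d)=\lambda(t)+u$. If not, then by Claim~\ref{nonprincipal} and Lemma~\ref{translate}, for most $t$ some $\kappa_{Y_t}$ is unbounded modulo $b(t+p_d)$. By Lemma~\ref{stable}, a single $u$-family $Y$ works for all these $t$. Now Claim~\ref{finitetoone} contradicts Lemma~\ref{rapid}.

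For a suitable fixed $t$, the function $L\mapsto b(t+L)+\lambda(t)$ therefore maps $p_d$ to $u$. By Claim~\ref{normal}, we may start again with a normal reduction $b$ such that $b(p_d)=u$, and define $\lambda$ from it. If $\lambda(t)=0$ for most $t$, then Claim~\ref{finitetoone} makes $\min$ finite-to-one on a member of $u$, which is impossible. So $\lambda(t)\neq0$ for most $t$. If $Y$ is a $u$-family, then $\fu(Y)\in b(p_d+p_d)$. Hence for most $t$ we have $\fu(Y)\in\lambda(t)+u$, and so $\lambda(t)\in\langle Y\rangle$. This proves $\lambda(p_d)=u$.
\end{proof}

Fix such $b$ and $\lambda$. The next claim is the reason for allowing letters of lower rank.

\begin{claim}\label{many}
For each $n\geq1$ and $p_{nd}$-most $U$, there are at least $n$ distinct sets among the $\lambda(U\varphi)$, $\varphi\in E(d,nd)$.
\end{claim}

\begin{proof}[Proof of Claim]
For $i<n$, let $\varphi_i$ shift $\B_d$ onto the subsets of $[id,(i+1)d)$. Let $i<i'<n$ and $e=(n-i')d$. Since $p_{nd}=p_{nd}+p_{nd}^e$, it suffices to compare the values at $U=U_0+g$, for $p_{nd}$-most $U_0$ and $p_{nd}^e$-most $g$. We have $g\varphi_i=0$, so $\lambda(U\varphi_i)$ does not depend on $g$. On the other hand $p_{nd}^e\varphi_{i'}=p_d$. By Claim~\ref{nonprincipal} applied to $\lambda$, the value $\lambda(U_0\varphi_{i'}+g\varphi_{i'})$ is not constant on any set of $g$ in $p_{nd}^e$. Thus $\lambda(U\varphi_i)\neq\lambda(U\varphi_{i'})$ for $p_{nd}$-most $U$.
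\end{proof}

We finish by counting. Choose $N$ so large that
\begin{equation}\label{count}
2^{2^N-1}-1>(N+1)d\cdot2^{(N+1)^2d^2},
\end{equation}
and put $n=2^{2^N}$ and $m=nd$. Let $\mu(l)$ be the least number such that $\lambda(t)\subseteq\mu(l)$ for all $t\in E_d$ supported in $l$. By Lemma~\ref{diagonal} and Claim~\ref{limit}, there is a tail $W$ with the following properties, where $\mu_j=\mu(\nu_j)$.
\begin{enumerate}[(a)]
\item If $A\in E_d$ is a letter in block $j$, then $\varnothing\neq\lambda(A)\subseteq[\mu_j,\mu_{j+1})$.
\item If moreover $L\in[W/(j+1)]_d$, then $b(A+L)\cap\mu_{j+1}=\lambda(A)$.
\item For each $e$ with $d\leq e\leq m$, the families $\langle\lambda(U\varphi)\mid\varphi\in E(d,e)\rangle$, for $U\in[W]_e$, all satisfy the same equations in $+$ and $\cap$.
\end{enumerate}
For (c), note that these equations are determined by which regions of a finite Venn diagram are empty, so they define a finite partition of $E_e$.

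Take a $u$-family $Y$ with $\fu(Y)\subseteq b[[W]^2_d]$. By (S1), there is $U\in[W]^2_m$ such that $b(U\varphi)\in\fu(Y)$ for all $\varphi\in E(d,m)$. Let $C$ be the first letter of $U$, and let $j$ be its block. Let $R$ be the ring generated by the sets $\lambda(C\varphi)$, $\varphi\in E(d,m)$. By (c) and Claim~\ref{many}, $|R|\geq n$.

\emph{Every nonzero $y\in R$ equals $\lambda(A_y)$ for some letter $A_y\in E_d$ in block $j$.} Indeed, (b) gives $b(U\varphi)\cap\mu_{j+1}=\lambda(C\varphi)$. Since $\langle Y\rangle$ is a ring, it follows that $y=z\cap\mu_{j+1}$ for some $z\in\fu(Y)$. Write $z=b(L)$ with $L\in[W]^2_d$, and let $A_y$ be the first letter of $L$. By (a) and (b),
\[
\min\lambda(A_y)=\min z=\min y\in[\mu_j,\mu_{j+1}).
\]
So $A_y$ lies in block $j$, and then $y=\lambda(A_y)$ by (b).

The ring $R$ has at least $2^N$ atoms. Label $2^N-1$ of them by the nonempty subsets of $N$, and for $i<N$ let $y_i$ be the union of the atoms whose label contains $i$. The $y_i$ generate a ring $R_0$ with $2^{2^N-1}$ elements. For nonzero $y\in R_0$, let $U_y\in E_e$ have as its range the span of the ranges of $A_{y_0},\dots,A_{y_{N-1}},A_y$. Then $e\leq(N+1)d\leq m$, and $U_y$ is a letter in block $j$. Write
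\[
A_{y_i}=U_y\varphi_i\quad(i<N),\qquad A_y=U_y\varphi_N,
\]
and call $(e,\varphi_0,\dots,\varphi_N)$ the \emph{configuration} of $y$.

Suppose that $y$ and $y'$ have the same configuration. Write $y=\tau(y_0,\dots,y_{N-1})$, where $\tau$ is a term in $+$ and $\cap$. Then $U_y$ satisfies the equation
\[
\lambda(U_y\varphi_N)=\tau\bigl(\lambda(U_y\varphi_0),\dots,\lambda(U_y\varphi_{N-1})\bigr).
\]
By (c), $U_{y'}$ satisfies it too, which says that $y'=\tau(y_0,\dots,y_{N-1})=y$. So distinct nonzero members of $R_0$ have distinct configurations. But the number of configurations is at most the right-hand side of \eqref{count}. This contradiction proves the theorem.
\end{proof}

\section{Destroying a union ultrafilter and preserving a tower}

We use a version of Sacks forcing along a filter, of the kind introduced by Shelah \cite[Ch.~VI]{shelah}. Let $\cG$ be a rapid P-filter on $\omega$. For a nonempty tree $T\subseteq2^{<\omega}$ without terminal nodes, let $\spl(T)$ be the set of those $n$ such that every node of $T$ of length $n$ has two immediate successors.

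\begin{definition}
$\bS(\cG)$ is the set of such trees with $\spl(T)\in\cG$, ordered by inclusion. For a finite $S\subseteq\omega$, we write $T'\leq_ST$ if $T'\leq T$ and $S\subseteq\spl(T')$.
\end{definition}

For $\rho\in T$, let $T[\rho]$ be the set of nodes comparable with $\rho$. If we extend $T[\rho]$ for each node $\rho$ of length $n$ and take the union, we get a condition with the same nodes of length $n$ as $T$. We call this \emph{gluing at level $n$}.

\begin{lem}\label{skip}
If $G_n\in\cG$ for $n<\omega$, there is $G\in\cG$ such that $G\setminus n\subseteq G_n$ for infinitely many $n$.
\end{lem}

\begin{proof}
Take $G'\in\cG$ and $h(n)>n$ with $G'\setminus h(n)\subseteq G_n$. By rapidity, some $G\subseteq G'$ in $\cG$ misses infinitely many of the intervals $[h^i(0),h^{i+1}(0))$. Their left endpoints are as required.
\end{proof}

\begin{lem}\label{proper}
$\bS(\cG)$ is proper and $\omega^\omega$-bounding.
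\end{lem}

\begin{proof}
Let $N$ be a countable elementary submodel containing $\cG$ and a condition $T_\varnothing$, and let $D_j$ $(j<\omega)$ list the dense open sets in $N$. For each increasing $s=\langle n_0,\dots,n_j\rangle$, obtain $T_s\in N$ from $T_{s\res j}$ by gluing at level $n_j$, so that $T_s[\rho]\in D_j$ for all its nodes $\rho$ of length $n_j$. Let $G_n$ be the intersection of the finitely many $\spl(T_s)$ with $s$ ending in $n$. Lemma~\ref{skip} gives $G$ and $n_0<n_1<\cdots$ with $G\setminus n_j\subseteq G_{n_j}$. The tree $T=\bigcap_jT_{\langle n_0,\dots,n_j\rangle}$ agrees with its $j$-th term up to length $n_{j+1}$, so $G\setminus n_0\subseteq\spl(T)$. Each $D_j\cap N$ has a finite subset that is predense below $T$, which gives both assertions.
\end{proof}

\begin{lem}\label{kill}
Let $u$ be a union ultrafilter. After forcing with $\bS(\cG_u)$, followed by any $\omega^\omega$-bounding forcing, no union ultrafilter extends $u$.
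\end{lem}

\begin{proof}
View the generic branch as a colouring $c:\B\to2$. Suppose that a condition $(T,\dot r)$ forces that $\dot v\supseteq u$ is a union ultrafilter, and that $\dot X$ is a $\dot v$-family with $c$ constantly equal to $i$ on $\fu(\dot X)$. The two-step iteration is $\omega^\omega$-bounding. So, after extending the condition, we have an interval partition $\langle I_n\mid n<\omega\rangle$ in the ground model such that each $I_n$ is forced to contain a member of $\dot X$.

Apply Lemma~\ref{room} to $G=\spl(T)$, obtaining $G'$ and $A$. Let $T'$ consist of the nodes of $T$ that take the value $1-i$ at every point of $G\setminus G'$ in their domain. Then $G'\subseteq\spl(T')$, so $T'$ is a condition. In a generic extension below $(T',\dot r)$, pick $s\in A\cap\fu(X)$. Take the interval $I_n$ given for $s$, and a set $t\in X$ contained in it. Then $s+t\in\fu(X)$ and $c(s+t)=1-i$, a contradiction.
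\end{proof}

A forcing \textbf{preserves} a Ramsey tower if the same sequence is a Ramsey tower in the extension. For proper $\omega^\omega$-bounding forcings, only (T2) needs to be checked. The rest of the section proves the following theorem. By Theorem~\ref{orthogonal}, it applies to every $\cG_u$.

\begin{thrm}\label{preserve}
Fix a Ramsey tower and a rapid P-filter $\cG$. If no Rudin--Keisler image of any $p_d$ extends $\cG$, then $\bS(\cG)$ preserves the tower.
\end{thrm}

We assume these hypotheses from now on. The symbols $p_d$ and $\cG$ refer to the filters of the ground model.

\begin{lem}\label{game}
Let $T$ be a condition, let $S_0,S_1\subseteq\spl(T)$ be finite and disjoint, and let $\dot x$ be a name for an element of $2$. For some $i<2$ there is $T'\leq_{S_i}T$ forcing $\dot x=i$.
\end{lem}

\begin{proof}
Call $\rho\in T$ \emph{$i$-good} if some $T'\leq_{S_i\setminus|\rho|}T[\rho]$ forces $\dot x=i$. Each node whose length exceeds all members of $S_0\cup S_1$ is good for some $i$. We proceed downwards to the root. If $|\rho|\notin S_i$ and some immediate successor of $\rho$ is $i$-good, then so is $\rho$. If this applies to neither $i$, then $|\rho|\in S_i$ for one $i$, and both immediate successors of $\rho$ are $i$-good. In that case the union of their witnesses shows that $\rho$ is $i$-good.
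\end{proof}

\begin{definition}
A condition $T$ \textbf{frees} a name $\dot\cD$ for a subset of $E_d$ if for every $m$ there is $G\in\cG$ such that $p_d$-most $U$ satisfy
\begin{equation}\label{free}
(\forall S\in[G]^{\leq m})(\exists T'\leq_ST)\quad T'\Vdash U\in\dot\cD.
\end{equation}
In the extension, a set $\cD\subseteq E_d$ is \textbf{large} if it has a name that is freed by every extension of some condition in the generic filter.
\end{definition}

If $T$ frees $\dot\cD$, then so does every weaker condition, and $T$ frees every name that it forces to contain $\dot\cD$. Consequently, $T$ forces that $\dot\cD$ is large if and only if every $T'\leq T$ frees $\dot\cD$. Supersets of large sets are large, $E_d$ is large, and the complement of a member of $p_d$ is not.

As with the adequate sets of \cite[Section 4]{fb}, we show that largeness is partition regular and behaves well under addition. The hypothesis of Theorem~\ref{preserve} is used only in the next lemma.

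\begin{lem}\label{regular}
If $\cD_0\cup\cD_1$ is large, then so is one of $\cD_0,\cD_1$.
\end{lem}

\begin{proof}
By density, it suffices to show that if $T$ frees $\dot\cD_0\cup\dot\cD_1$ and does not free $\dot\cD_0$, then it frees $\dot\cD_1$. Let $m_0$ witness the failure for $\dot\cD_0$. Given $m$, let $G$ work for the union and $m_0+m$. For $p_d$-most $U$, there is $S_0(U)\in[G]^{\leq m_0}$ such that no $T'\leq_{S_0(U)}T$ forces $U\in\dot\cD_0$. Apply the hypothesis to $m_0$ functions whose values at $U$ cover $S_0(U)$. We get $G'\subseteq G$ in $\cG$ such that $S_0(U)\cap G'=\varnothing$ for $p_d$-most $U$.

For $p_d$-most $U$ and every $S\in[G']^{\leq m}$, there is $T'\leq_{S_0(U)\cup S}T$ forcing $U\in\dot\cD_0\cup\dot\cD_1$. By Lemma~\ref{game} and the choice of $S_0(U)$, some $T''\leq_ST'$ forces $U\notin\dot\cD_0$, and hence $U\in\dot\cD_1$.
\end{proof}

\begin{lem}\label{largesystem}
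In the extension there is a system all of whose ultrafilters consist of large sets.
\end{lem}

\begin{proof}
Let $\Sigma_d$ be the set of ultrafilters on $E_d$ that consist of large sets. It is closed, and nonempty by Lemma~\ref{regular}. Its members extend $p_d$, so they are remote. We check the other hypotheses of Lemma~\ref{systems}. Let $\varphi\in E(e,d)$. Since $p_d\varphi=p_e$, a condition that frees $\{U\mid U\varphi\in\dot\cD\}$ also frees $\dot\cD$. Hence $q\varphi\in\Sigma_e$ for $q\in\Sigma_d$.

For sums, given $\cD\subseteq E_d$, put $\cD_U=\{L\in E_e\mid U+L\pi^d_e\in\cD\}$. It suffices to show that $T$ frees $\dot\cD$ whenever $T$ forces that the set $\{U\mid\dot\cD_U\text{ is large}\}$ is large. Fix $m$. There are $G^*\in\cG$ and $\cU^*\in p_d$ such that, for $U\in\cU^*$ and $S\in[G^*]^{\leq m}$, some $T_{U,S}\leq_ST$ forces that $\dot\cD_U$ is large. For each $\rho\in T_{U,S}$, the condition $T_{U,S}[\rho]$ frees $\dot\cD_U$. Let $G(U,S,\rho)\in\cG$ and $\cU(U,S,\rho)\in p_e$ witness this for $m$.

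Let $G_n$ and $\cU_n$ be the intersections of these witnesses over the finitely many triples with $\supp U\subseteq n$, $S\subseteq n$ and $|\rho|=n$. By Lemma~\ref{skip}, take $G\subseteq G^*$ in $\cG$ with $G\setminus n\subseteq G_n$ for infinitely many $n$. Given $U\in\cU^*$, choose such an $n$ with $\supp U\subseteq n$, and let $L\in\cU_n$. Let $S\in[G]^{\leq m}$. For each node $\rho$ of $T_{U,S\cap n}$ of length $n$, there is a condition $\leq_{S\setminus n}T_{U,S\cap n}[\rho]$ forcing $U+L\pi^d_e\in\dot\cD$. Gluing at level $n$ gives a condition $\leq_ST$ forcing the same. Thus the set of maps satisfying \eqref{free} belongs to $p_d+p_d^e=p_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{preserve}]
Let $\dot\cA$ name a subset of $E_d$, and fix a name for a system $\vec q$ as in Lemma~\ref{largesystem}. Extending a given condition, and passing to the complement if necessary, we obtain $T_*\Vdash\dot\cA\in\dot q_d$. Let $\dot\cA^\star$ be as in Lemma~\ref{star}. A \emph{position} is a pair $(T,F)$ such that $T\leq T_*$, $F$ is a finite block sequence, and $T\Vdash[F]_d\subseteq\dot\cA^\star$.

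Let $(T,F)$ be a position and $n,j<\omega$. Each $T[\rho]$ frees the set of those $U\in E_{j+1}$ for which $F^\frown U$ is a block sequence with $[F^\frown U]_d\subseteq\dot\cA^\star$. Gluing at level $n$, we obtain sets $G(T,F,n,j)\in\cG$ and $\cU(T,F,n,j)\in p_{j+1}$ with the following property. For $U\in\cU(T,F,n,j)$ and $S\in[G(T,F,n,j)\setminus n]^{\leq j}$, there is a condition
\[
T^+(T,F,n,U,S)\leq_ST
\]
that has the same nodes of length $n$ as $T$ and forms a position with $F^\frown U$. Fix all these choices.

A \emph{run ending at $(n,j)$} consists of a number $j_0\leq j$, numbers $n_{j_0}<\cdots<n_j=n$, and, for $j_0\leq i<j$, maps $U_i\in E_{i+1}$ and sets $S_i$ with $S_i\cup\supp U_i\subseteq[n_i,n_{i+1})$. We require the following recursion to be defined:
\[
(T_{j_0},F_{j_0})=(T_*,\varnothing),\qquad(T_{i+1},F_{i+1})=\bigl(T^+(T_i,F_i,n_i,U_i,S_i),F_i{}^\frown U_i\bigr).
\]
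Only finitely many runs end at $(n,j)$. Let $\cU_{n,j}\in p_{j+1}$ be the set of those $U$ with $\min\supp U\geq n$ that belong to $\cU(T_j,F_j,n,j)$ for all these runs. Let $G_n\in\cG$ be the intersection of the sets $G(T_j,F_j,n,j)$ over all runs ending at some $(n,j)$ with $j\leq n$. Take $G'\in\cG$ and $h(n)>n$ with $G'\setminus h(n)\subseteq G_n$.

By Lemma~\ref{diagonal}, there are $W=W^\beta$ and $j_0$ such that
\[
W_j\in\cU_{n,j}\qquad\text{whenever }j\geq j_0\text{ and }n\leq h^{j+1}(\nu_j).
\]
In particular, $\min\supp W_j\geq h^{j+1}(\nu_j)$. Having chosen $W$, use rapidity to find $G\subseteq G'$ in $\cG$ with $|G\cap\nu_{j+2}|\leq j$ for all $j$. For $j\geq j_0$, the set $G$ misses one of the $j+1$ intervals $[h^i(\nu_j),h^{i+1}(\nu_j))$, $i\leq j$. Let $n_j$ be the left endpoint of that interval, and let $S_j=G\cap[n_j,n_{j+1})$. Then
\[
j\leq n_j,\quad S_j\subseteq G_{n_j},\quad|S_j|\leq j,\quad W_j\in\cU_{n_j,j},\quad\supp W_j\subseteq[n_j,n_{j+1}).
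\]
By induction, every initial part of these data, with $U_j=W_j$, is a run. The tree $T=\bigcap_jT_j$ agrees with $T_{j+1}$ up to length $n_{j+1}$. So $G\setminus n_{j_0}\subseteq\spl(T)$, and $T$ is a condition. It forces $[W/j_0]_d\subseteq\dot\cA$.
\end{proof}

\section{A model without union ultrafilters}

We can now state the main result.

\begin{thrm}\label{main}
If $\zfc$ is consistent, then so is $\zfc$ together with the following two statements: there is a nonprincipal strongly summable ultrafilter on $\B$, and there are no union ultrafilters.
\end{thrm}

It remains to handle limit stages. We use these standard facts about a countable support iteration $\bP_\delta$ of proper $\omega^\omega$-bounding forcings \cite{abraham,shelah}. It is proper and $\omega^\omega$-bounding. If $\delta$ has uncountable cofinality, every real appears at an earlier stage. Finally, we have the \emph{extension lemma}. Let $N$ be a countable elementary submodel containing the iteration and ordinals $\alpha<\beta\leq\delta$, and let $w$ be $(N,\bP_\alpha)$-generic. Suppose that $w$ forces that $\dot s\in N\cap\bP_\beta$ and that $\dot s\res\alpha$ is in the generic filter. Then some $(N,\bP_\beta)$-generic $w'$ with $w'\res\alpha=w$ forces $\dot s$ into the generic filter.

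The next proof is modelled on the preservation theorem for P-points of Blass and Shelah \cite{blassshelah}.

\begin{lem}\label{iteration}
Let $\bP_\delta$ be a countable support iteration of proper $\omega^\omega$-bounding forcings, with $\delta$ a limit ordinal. If every $\bP_\alpha$ with $\alpha<\delta$ preserves a given Ramsey tower, then so does $\bP_\delta$.
\end{lem}

\begin{proof}
We may assume that there is a cofinal sequence $0=\delta_0<\delta_1<\cdots$ in $\delta$. Write $\V$ for the ground model and $K_n$ for the generic filter on $\bP_{\delta_n}$. In $\V[K_n]$ the tower generates ultrafilters, which we still call $p_e$.

A \emph{wide tree with stem $F$} is a tree $\Theta$ of finite block sequences, with root $F$, such that for all $F'\in\Theta$ and $e\geq1$ we have $F'^\frown U\in\Theta$ for $p_e$-most $U$. Two facts hold in $\V[K_n]$.
\begin{enumerate}[(a)]
\item Suppose that wide trees $\Theta_F$ with stem $F$ are given, for $F$ in some set. For all large $\beta$, the sequence $W=W^\beta$ satisfies the following for all large $j$. If $\Theta_F$ is defined and $F$ is supported in $\nu_j$, then $F^\frown\langle W_j,\dots,W_i\rangle\in\Theta_F$ for all $i\geq j$.
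\item Every wide tree contains a wide tree from $\V$ with the same stem.
\end{enumerate}
For (a), apply Lemma~\ref{diagonal}, letting $\cU_{l,e}$ be the intersection of the successor sets in $E_e$ of all nodes supported in $l$, in all the trees. This is a finite intersection. For (b), form the sets $\cU_{l,e}$ in the same way. The function $h$ in \eqref{cover} can be taken in $\V$, and the sets on the left of \eqref{cover} then define the required subtree.

Let $\dot\cA$ be a $\bP_\delta$-name for a subset of $E_d$. In the final extension, apply Lemma~\ref{systems} and \eqref{closure} to get a system $\vec q$ such that $q_e$ contains all the sets $[W^\alpha/n]_e$. Extending a given condition, and passing to the complement if necessary, we obtain $r_*\Vdash\dot\cA\in\dot q_d$. Let $\dot\cA^\star$ be as in Lemma~\ref{star}. As before, a \emph{position} is a pair $(r,F)$ with $r\leq r_*$ and $r\Vdash[F]_d\subseteq\dot\cA^\star$. In $\V[K_n]$, call it an \emph{$n$-position} if also $r\res\delta_n\in K_n$.

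Let $(r,F)$ be an $n$-position. Consider the set of those $U\in E_e$ for which there is an $n$-position $(r',F^\frown U)$ with $r'\leq r$. It meets every $[W^\alpha/l]_e$, as we see by extending $K_n$ to a $\bP_\delta$-generic filter containing $r$ and applying Lemma~\ref{star} there. Hence this set belongs to $p_e$. By recursion, there is in $\V[K_n]$ an \emph{$n$-strategy from $(r,F)$}. By this we mean a function $\sigma$ on a wide tree with stem $F$ such that $\sigma(F)=r$, longer sequences receive stronger conditions, and each $(\sigma(F'),F')$ is an $n$-position. Fix names for functions assigning such a strategy $\sigma^n_{r,F}$ to each $n$-position.

Let $N$ be a countable elementary submodel containing all these objects, and put $W=W^\gamma$, where $\gamma=N\cap\omega_1$. By (a) and elementarity, there is $j_0$ such that all the sequences $F_j=\langle W_i\mid j_0\leq i<j\rangle$ lie in the domain of $\sigma^0_{r_*,\varnothing}$. Put $r_0=r_*$. We construct $(N,\bP_{\delta_n})$-generic conditions $w_n$ with $w_{n+1}\res\delta_n=w_n$, and $\bP_{\delta_n}$-names for $r_n$ and $j_n$, such that $w_n$ forces:
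\begin{enumerate}[(i)]
\item $r_n\in N$, and $(r_n,F_{j_n})$ is an $n$-position;
\item $r_n\leq r_{n-1}$ and $j_n>j_{n-1}$, if $n>0$;
\item every $F_j$ with $j\geq j_n$ lies in the domain of $\sigma^n_{r_n,F_{j_n}}$.
\end{enumerate}

For the inductive step, work in $\V[K_n]$ with $w_n\in K_n$. Let $\sigma\in N[K_n]$ be the strategy in (iii). For each $F$ in its domain, fact (b) at stage $n+1$ yields a wide tree $\Theta_F\in\V$ with stem $F$ and a condition $s_F\leq\sigma(F)\res\delta_{n+1}$ such that
\[
s_F\res\delta_n\in K_n\qquad\text{and}\qquad s_F\Vdash\Theta_F\subseteq\operatorname{dom}\sigma^{n+1}_{\sigma(F),F}.
\]
Choose the assignment $F\mapsto(s_F,\Theta_F)$ in $N[K_n]$. The ordinal beyond which (a) holds for these trees can be found in $N[K_n]$, so it is below $\gamma$. Hence there is $j>j_n$ such that $F_i\in\Theta_{F_j}$ for all $i\geq j$. Put $j_{n+1}=j$, $r_{n+1}=\sigma(F_j)$ and $s=s_{F_j}$. Since $F_j$ is finite, both conditions belong to $N[K_n]\cap\V=N$. The extension lemma gives $w_{n+1}$ forcing $s\in K_{n+1}$, and (i)--(iii) follow.

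Let $w=\bigcup_nw_n$. By (i) and (ii), it forces $r_n\res\delta_m\in K_m$ for all $m\geq n$. So it forces every $r_n$, including $r_*$, into the generic filter. Hence $w\Vdash[W/j_0]_d\subseteq\dot\cA$, which proves (T2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with a model of $\mathsf{GCH}$ and $\diamondsuit(S)$, where $S$ is the set of ordinals below $\omega_2$ of cofinality $\omega_1$. Fix a Ramsey tower by Theorem~\ref{towerexists}. Define a countable support iteration of length $\omega_2$ as follows. If $\alpha\in S$ and the $\alpha$-th term of the diamond sequence codes a $\bP_\alpha$-name whose value is a union ultrafilter $u_\alpha$, force with $\bS(\cG_{u_\alpha})$. Otherwise force trivially.

By Lemmas~\ref{rapid} and~\ref{proper}, the iterands are proper and $\omega^\omega$-bounding. By induction, every $\bP_\alpha$ with $\alpha\leq\omega_2$ preserves the tower. At successor stages, apply Theorems~\ref{orthogonal} and~\ref{preserve} in the intermediate model; at limit stages, apply Lemma~\ref{iteration}. So in the final model the tower generates a nonprincipal strongly summable ultrafilter on $\B$.

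The iterands have size at most $\mathfrak c$. Hence each $\bP_\alpha$ with $\alpha<\omega_2$ forces $\ch$ and has a dense subset of size at most $\aleph_1$, and $\bP_{\omega_2}$ has the $\aleph_2$-chain condition \cite{abraham}. We can therefore use the usual reflection argument, as in \cite[Ch.~VI]{shelah}. Suppose that $\dot v$ names a union ultrafilter in the final model. Code it by the set of pairs $(r,\dot A)$ with $r\Vdash\dot A\in\dot v$, where $\dot A$ ranges over the hereditarily countable names for subsets of $\B$. To each $\dot A$, assign a maximal antichain deciding whether $\dot A\in\dot v$, together with names for witnessing $\dot v$-families. For all $\alpha\in S$ in some club, the $\bP_\alpha$-names and conditions are closed under this assignment. For such $\alpha$, the restriction of the code to $\bP_\alpha$ names the trace of $v$ on the intermediate model, and this trace is a union ultrafilter there.

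The diamond sequence guesses the restricted code at one such $\alpha$. Then $u_\alpha\subseteq v$. The rest of the iteration after stage $\alpha$ is $\omega^\omega$-bounding, so this contradicts Lemma~\ref{kill}.
\end{proof}

In this model, Malykhin's construction applied to $p_1$ gives a maximal nondiscrete group topology on $\B$ with a base of subgroups at $0$. So the existence of such a topology does not imply the existence of a union ultrafilter. We conclude with the classification announced in the introduction.

\begin{cor}\label{trichotomy}
Let $\mathcal K$ be the class of abelian groups that carry a nonprincipal strongly summable ultrafilter. It is provable in $\zfc$ that exactly one of the following holds:
\begin{enumerate}[(i)]
\item $\mathcal K$ is the class of all infinite abelian groups;
\item $\mathcal K$ is the class of abelian groups with infinitely many elements of order $2$;
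\item $\mathcal K$ is empty.
\end{enumerate}
Each alternative is consistent relative to $\zfc$.
\end{cor}

\begin{proof}
Suppose that there is a union ultrafilter $u$. In any infinite abelian group we can recursively choose a sequence $\vec x$ whose finite sums are all distinct. The image of $u$ under $a\mapsto\sum_{n\in a}x_n$ is then nonprincipal and strongly summable, so (i) holds.

Suppose that there are no union ultrafilters, and let $p$ witness $H\in\mathcal K$. By Theorem~\ref{fbtheorem}, $p$ contains an $\fs$-set of elements of order $2$. This set generates a copy of $\B$. So $H$ has infinitely many elements of order $2$, and $\B\in\mathcal K$. Every abelian group with infinitely many elements of order $2$ contains a copy of $\B$, so (ii) holds unless $\mathcal K$ is empty.

Alternative (i) follows from $\ch$, alternative (iii) holds when there are no P-points \cite{hps,shelah}, and alternative (ii) holds in the model of Theorem~\ref{main}.
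\end{proof}

\begin{thebibliography}{99}

\bibitem{abraham} U. Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{blass} A. Blass, \emph{Ultrafilters related to Hindman's finite-unions theorem and its extensions}, Contemp. Math. \textbf{65} (1987), 89--124.

\bibitem{blasshindman} A. Blass and N. Hindman, \emph{On strongly summable ultrafilters and union ultrafilters}, Trans. Amer. Math. Soc. \textbf{304} (1987), 83--97.

\bibitem{blassshelah} A. Blass and S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem{chs} T. Carlson, N. Hindman and D. Strauss, \emph{An infinitary extension of the Graham--Rothschild parameter sets theorem}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3239--3262.

\bibitem{eisworth} T. Eisworth, \emph{Forcing and stable ordered-union ultrafilters}, J. Symbolic Logic \textbf{67} (2002), 449--464.

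\bibitem{fb} D. Fern\'andez Bret\'on, \emph{Strongly summable ultrafilters, union ultrafilters, and the trivial sums property}, Canad. J. Math. \textbf{68} (2016), 44--66; arXiv:1306.5421.

\bibitem{fbcovm} D. Fern\'andez-Bret\'on, \emph{Stable ordered union ultrafilters and $\covm<\mathfrak c$}, arXiv:1810.08636.

\bibitem{fbhrusak} D. Fern\'andez-Bret\'on and M. Hru\v s\'ak, \emph{A parametrized diamond principle and union ultrafilters}, arXiv:1706.00830.

\bibitem{gowers} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. \textbf{13} (1992), 141--151.

\bibitem{glr} R. Graham, K. Leeb and B. Rothschild, \emph{Ramsey's theorem for a class of categories}, Adv. Math. \textbf{8} (1972), 417--433.

\bibitem{hindman} N. Hindman, \emph{The existence of certain ultrafilters on $\mathbb N$ and a conjecture of Graham and Rothschild}, Proc. Amer. Math. Soc. \textbf{36} (1972), 341--346.

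\bibitem{hps} N. Hindman, I. Protasov and D. Strauss, \emph{Strongly summable ultrafilters on abelian groups}, Mat. Stud. \textbf{10} (1998), 121--132.

\bibitem{hindmanstrauss} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{krautzberger} P. Krautzberger, \emph{On strongly summable ultrafilters}, New York J. Math. \textbf{16} (2010), 629--649.

\bibitem{lupini} M. Lupini, \emph{Gowers' Ramsey theorem for generalized tetris operations}, J. Combin. Theory Ser. A \textbf{149} (2017), 101--114.

\bibitem{malykhin} V. I. Malykhin, \emph{Extremally disconnected and similar groups}, Soviet Math. Dokl. \textbf{16} (1975), 21--25.

\bibitem{rs} D. Raghavan and J. Stepr\=ans, \emph{Stable ordered-union versus selective ultrafilters}, arXiv:2302.05539.

\bibitem{shelah} S. Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

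\bibitem{zelenyuk} Y. Zelenyuk, \emph{Increasing sequences of principal left ideals of $\beta\mathbb Z$ are finite}, Fund. Math. \textbf{258} (2022), 225--235.

\end{thebibliography}

\end{document}
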